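\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\underline{\ell}}
\newcommand{\lmax}{\overline{\ell}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\typ}{\mathrm{typ}}

\begin{document}

\title{Inner and outer spreading speeds for reaction-diffusion equations on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how solutions of FKPP type equations spread on a supercritical Galton--Watson metric tree, for every reaction rate. The offspring law may be any law with finite moments of all orders, for instance a Poisson law. Above an explicit extinction threshold, the largest fully invaded ball grows at a deterministic speed $c_\inn$, and the farthest invaded point moves at a deterministic speed $c_\out$. We give variational formulas for both. Unless the tree is regular, $c_\inn<c_\out$, so the single wavefront known on spherically symmetric random trees does not exist. The outer speed equals that of the linearized equation. The inner speed can be \emph{strictly smaller} than that of the linearized equation, although the reaction is of KPP type and the tree is statistically homogeneous. The key step is a formula for the arrival time of the population, valid in all directions at once, as an optimization over monotone sequences of Laplace parameters.
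\end{abstract}

\textit{Keywords}: reaction-diffusion equations, wavefront propagation, Galton--Watson trees, linear determinacy, large deviations, branching random walk.

\textit{2020 Mathematics Subject Classification Numbers}: 35K57, 35R02, 60J80, 60K37, 60F10.

\tableofcontents

\section{Introduction}

The equation of Fisher \cite{Fisher} and of Kolmogorov, Petrovskii and Piskunov \cite{KPP},
\begin{equation}\label{FKPP}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+f(u),\qquad u(0,\cdot)=u_0,
\end{equation}
is the basic model for the invasion of an empty habitat. Throughout, $f\in C^1([0,1])$, $f(0)=f(1)=0$, and $0<f(u)\le\beta u$ on $(0,1)$, where $\beta=f'(0)$ is the \emph{reaction rate}. Two facts about \eqref{FKPP} on $\mathbb R$ are classical. A single speed separates the region where $u\to1$ from the region where $u\to0$. This speed is \emph{linearly determined}: it can be read off from the solution of
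\begin{equation}\label{LIN}
\frac{\partial\bar u}{\partial t}=\frac12\frac{\partial^2\bar u}{\partial x^2}+\beta\bar u,\qquad\bar u(0,\cdot)=u_0 .
\end{equation}
Both facts persist in periodic media and in stationary ergodic media on the line \cite{GF,Freidlin}.

Sparse random networks look locally like Galton--Watson trees, and one would like to know what becomes of these facts there. Hoffman and Holzer \cite{HH} found the speed on discrete homogeneous trees and studied Erd\H os--R\'enyi graphs numerically. Fan, Hu and Terlov \cite{FHT}, whose paper is our starting point, considered random metric trees in which all vertices of a generation have the same random degree and all edges of a generation the same random length. For large enough $\beta$ they proved that a single wavefront forms, and they obtained a variational formula for its speed. Punzo and Tesei \cite{PT} gave extinction criteria and bounds on the speed for regular metric trees. Logarithmic corrections on homogeneous trees were obtained recently in \cite{AMPP,Hu}. In all these theorems the tree is spherically symmetric, and the symmetry is used to reduce the dimension of the problem.

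\medskip
\noindent{\bf Our results. }
We treat Galton--Watson trees, which have no such symmetry. Each vertex has an independent number $\nu$ of children and each edge has an independent length $\ell$. We assume that $\bE\nu>1$, that $\nu$ has all moments, and that $\ell$ is bounded above and away from zero. Leaves are allowed. Let $b\geq1$ be the larger of $1$ and the least possible value of $\nu$, let $\lmax$ be the essential supremum of $\ell$, and put
\begin{equation}\label{lamstar}
\lambda_*=\frac1{2\lmax^{\,2}}\arccos^2\Big(\frac{2\sqrt b}{b+1}\Big).
\end{equation}

Our formulas involve one function. Let $H_\rho$ be the time at which Brownian motion on the tree hits the root $\rho$, and let $\cL_r$ be the set of vertices at which paths from $\rho$ first reach distance at least $r$. For $\lambda>-\lambda_*$ and $q\in\mathbb R$ we show that the limit
\begin{equation}\label{Psi}
\Psi(\lambda,q)=\lim_{r\to\infty}\frac1r\ln\bE\sum_{x\in\cL_r}\Big(E_x\big[e^{-\lambda H_\rho};H_\rho<\infty\big]\Big)^{-q}
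\end{equation}
exists. For $\beta>\lambda_*$ and $\theta\ne0$ set
\begin{equation}\label{F}
F(\lambda,\theta)=\theta\,\Psi\Big(\lambda,\frac1{\theta(\beta+\lambda)}\Big),
\end{equation}
and define, with $\lambda,\lambda_1,\lambda_2$ ranging over $(-\lambda_*,\infty)$,
\begin{align}
\tau_\out&=\sup_{\lambda}\ \sup_{\theta<0}F(\lambda,\theta),\qquad\qquad
\tau_\lin=\sup_{\lambda}\ \inf_{\theta>0}F(\lambda,\theta),\label{tauout}\\
\tau_\inn&=\sup_{\lambda_1\ge\lambda_2}\ \sup_{0<s\le1}\ \inf_{\theta_1\ge\theta_2>0}\big\{sF(\lambda_1,\theta_1)+(1-s)F(\lambda_2,\theta_2)\big\}.\label{tauin}
\end{align}
The \emph{inner speed} is the growth rate of the largest ball around $\rho$ on which $u\approx1$. The \emph{outer speed} is the growth rate of the smallest ball outside which $u\approx0$ (Definition \ref{Def:speeds}). The following statement collects Theorems \ref{Thm:ext} and \ref{Thm:speeds}--\ref{Thm:nonlinear}.

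\medskip
\noindent\textbf{Main Result.} \textit{Let $u_0$ be nonzero with compact support. The following hold almost surely on the event that the tree is infinite.}
\begin{enumerate}\itshape
\item[(1)] If $\beta\le\lambda_*$, then $u\to0$ uniformly. If $\beta>\lambda_*$, then $u$ has inner speed $c_\inn=1/\tau_\inn$ and outer speed $c_\out=1/\tau_\out$, and both are positive and finite.
\item[(2)] For $\beta>\lambda_*$, the linearized equation has the same outer speed, and its inner speed is $c_\lin=1/\tau_\lin$. Along almost every ray, $u$ advances at a deterministic speed $c_\typ$. Unless $\nu$ and $\ell$ are both constant,
\[c_\inn\le c_\lin<c_\typ<c_\out .\]
\item[(3)] There are offspring laws and reaction rates for which $c_\inn<c_\lin$.
\end{enumerate}

So both classical facts can fail, and the first fails on every Galton--Watson tree that is not regular. In place of a front there is a shell, of width proportional to $t$, in which invaded and empty regions coexist. On a regular tree all four speeds agree and we recover the formula of \cite{FHT} (Remark \ref{Rem:regular}).

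The proof has two parts. The first is deterministic (Theorem \ref{Thm:arrival}). On a fixed tree, the population reaches a point $x$ at a time given, to leading order, by an optimization over one Laplace parameter for each edge between $\rho$ and $x$. The parameters must be nonincreasing along the path. For the linearized equation they must all be equal. The second part finds the extreme values of this functional over the exponentially many paths of the tree. For the fastest path, a minimax argument shows that one parameter suffices. The slowest path may need two. It first runs through a common kind of environment, where there are many paths, and then uses up this supply of paths in a rare and slow environment. This is the origin of \eqref{tauin}.

Several ideas come from earlier work. The use of the Feynman--Kac formula and of tilted hitting times follows \cite{GF,Freidlin,CGZ,FHT}. That saturation can slow a KPP front in a medium that varies on the macroscopic scale was shown by Freidlin \cite{Freidlin} and by Evans and Souganidis \cite{ES}. Here the macroscopic variation is not imposed but is selected by the tree. Monotone Laplace parameters are familiar from the generalized random energy model \cite{BK} and from time-inhomogeneous branching random walks \cite{FZ,Mallein}. The function $\Psi$ is analogous to the fractional moment free energy of \cite{AW}, and our embedded branching processes follow the classical method of \cite{Biggins}.

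\medskip
\noindent{\bf Discussion. }
The closest results on Galton--Watson trees concern particles started at the root. Large deviations for their distance from $\rho$ were proved in \cite{DGPZ}. For branching random walks, the recurrence threshold was found in \cite{Su}, and the speeds of the maximal and minimal displacement in \cite{BGGS}. The threshold \eqref{lamstar} is the metric analogue of that recurrence threshold, and it appears for homogeneous metric trees in \cite{PT}. We include it for completeness. The speeds above are different quantities. They compare the values of $u$ at individual points, and so they require control of every direction, including those that a random walk is exponentially unlikely to take.

We obtain the speeds but no second-order corrections. Offspring laws with polynomial tails are not covered. We also leave open the question of exactly which laws have $c_\inn=c_\lin$.

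\medskip
\noindent{\bf Paper outline. }
Section \ref{Sec:prelim} sets up the problem. Section \ref{Sec:BM} contains hitting time estimates and the extinction result. Section \ref{Sec:arrival} proves the formula for arrival times. Section \ref{Sec:LD} constructs $\Psi$ and finds paths with prescribed statistics. Section \ref{Sec:speeds} derives the variational formulas, and Section \ref{Sec:compare} compares the speeds.

\section{Preliminaries}\label{Sec:prelim}

\subsection{The random tree}

\begin{assumption}[offspring]
The variable $\nu$ takes values in $\{0,1,2,\dots\}$, $\bE\nu>1$, and $\bE\nu^q<\infty$ for all $q>0$.
\end{assumption}

\begin{assumption}[edge lengths]
The support of the law of $\ell$ has minimum $\lmin>0$ and maximum $\lmax<\infty$.
\end{assumption}

\begin{definition}[Galton--Watson metric tree]
Starting from the root $\rho$, each vertex $x$ has $\nu_x$ children. Each vertex $x\neq\rho$ is joined to its parent $x^-$ by an interval of length $\ell_x$. The $\nu_x$ and $\ell_x$ are independent copies of $\nu$ and $\ell$. The resulting metric space is denoted by $\T$.
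\end{definition}

We write $\bP$ and $\bE$ for the law of $\T$, without conditioning. ``Almost surely'' means $\bP$-almost surely on the event that $\T$ is infinite, whose probability is $p_\infty>0$. A deterministic tree is \emph{admissible} if its offspring numbers lie in the support of $\nu$ and its lengths lie in $[\lmin,\lmax]$.

Let $|x|$ be the distance from $\rho$ to $x$. We write $y\preceq x$ if $y$ lies on the path $[\rho,x]$, and then say that $y$ is \emph{above} $x$. The subtree below $x$ is $\T_x$, and $\cL_r$ is the set of vertices $x$ with $|x^-|<r\le|x|$. Let $\Psi_0>0$ be the Malthusian exponent, defined by $\bE\nu\cdot\bE e^{-\Psi_0\ell}=1$. Optional stopping gives $\bE\sum_{x\in\cL_r}e^{-\Psi_0|x|}=1$, so $\Psi(\lambda,0)=\Psi_0$.

\subsection{The FKPP equation and its spreading speeds}

We impose \eqref{FKPP} on each edge. At each vertex $v$ we require continuity and the gluing condition $\nabla u(v)=0$, where $\nabla u(v)$ is the sum of the derivatives of $u$ along the edges leaving $v$. The datum $u_0:\T\to[0,1]$ is measurable, has compact support, and is not almost everywhere zero.

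Let $B$ be Brownian motion on $\T$, with laws $P_x$, self-adjoint semigroup $P_t$, and hitting times $H_y$. As in \cite{Freidlin,FHT}, the solution is the unique $[0,1]$-valued function satisfying the Feynman--Kac equation. For every stopping time $S\le t$,
\begin{equation}\label{FK}
u(t,x)=E_x\Big[u(t-S,B_S)\exp\Big\{\int_0^S\frac{f(u)}{u}(t-s,B_s)\,ds\Big\}\Big].
\end{equation}
The solution is continuous and positive for $t>0$, and the comparison principle holds for bounded sub- and supersolutions. In particular $u\le\bar u=e^{\beta t}P_tu_0$.

\begin{definition}\label{Def:speeds}
The solution has \emph{inner speed} $c_\inn$ and \emph{outer speed} $c_\out$ if, for $c>0$,
\[
\lim_{t\to\infty}\inf_{|x|\le ct}u(t,x)=\begin{cases}1,&c<c_\inn,\\0,&c>c_\inn,\end{cases}\qquad
\lim_{t\to\infty}\sup_{|x|\ge ct}u(t,x)=\begin{cases}1,&c<c_\out,\\0,&c>c_\out.\end{cases}
\]
It has \emph{speed $c_\xi$ along a ray} $\xi$ if its value at time $t$ at the point of $\xi$ with $|x|=ct$ tends to $1$ for $c<c_\xi$ and to $0$ for $c>c_\xi$. The speeds of \eqref{LIN} are those of $\min(\bar u,1)$.
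\end{definition}

A wavefront in the sense of \cite{FHT} exists exactly when $c_\inn=c_\out$.

\medskip
\noindent\textbf{Statement of the Problem.} \textit{For which $\beta$ do the inner and outer speeds exist on $\T$, and what are they? When do they agree with each other, and with the speeds of the linearized equation?}

\subsection{The basic idea: an arrival functional}

For $y\preceq x$ and $\lambda\ge-\lambda_*$ let $w_\lambda(x,y)=E_x[e^{-\lambda H_y};H_y<\infty]$. For a vertex $x\ne\rho$ define the \emph{cost} of the edge above it, and of the whole path to it, by
\[
a_\lambda(x)=-\ln w_\lambda(x,x^-),\qquad A_\lambda(x)=-\ln w_\lambda(x,\rho).
\]
The cost $a_\lambda(x)$ depends only on $\ell_x$ and $\T_x$. If $\rho=x_0,x_1,\dots,x_n=x$ are the vertices of $[\rho,x]$, the strong Markov property gives $A_\lambda(x)=\sum_{i=1}^na_\lambda(x_i)$.

The function $e^{(\beta+\lambda)t}w_\lambda(\cdot,\rho)$ solves the linearized equation away from $\rho$. Its level sets cross the edge above $x_i$ in time $a_\lambda(x_i)/(\beta+\lambda)$. Since $u\le1$, we may restart this barrier at any vertex with a smaller value of $\lambda$. For $\beta>\lambda_*$ this leads to
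\begin{equation}\label{D}
D(x)=\sup_{\lambda_1\ge\dots\ge\lambda_n>-\lambda_*}\ \sum_{i=1}^n\frac{a_{\lambda_i}(x_i)}{\beta+\lambda_i},
\qquad
D^\lin(x)=\sup_{\lambda>-\lambda_*}\frac{A_\lambda(x)}{\beta+\lambda}.
\end{equation}
At a point inside an edge, both functions take their value at the upper endpoint. We will show that they are the arrival times for \eqref{FKPP} and \eqref{LIN}.

\subsection{Notations and conventions}

We write $\kappa=\beta+\lambda$, $\kappa_i=\beta+\lambda_i$ and $\kappa_*=\beta-\lambda_*$. We set $\chi(x)=\ln(1+\nu_x)$ and $J_\eps=[-\lambda_*+\eps,1/\eps]$. The open ball of radius $r$ around $x$ is $\mathcal B(x,r)$. Constants $C$ may depend on $f$ and on the laws of $\nu$ and $\ell$. In statements about one fixed good tree (Definition \ref{Def:good}) they may also depend on that tree and on $u_0$. They depend on $\eps$ only when this is indicated.

\section{Brownian motion on the random tree}\label{Sec:BM}

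\subsection{Hitting time estimates}

In this subsection the tree is any admissible tree. Near a vertex $v$, the distance to $v$ is a reflected Brownian motion, and each excursion chooses uniformly among at most $1+\nu_v$ edges. Vertices are at least $\lmin$ apart. Hence the exit time $\zeta_r$ from $\mathcal B(x,r)$ satisfies $E_xe^{-C\zeta_1}\le e^{-1}$ for a suitable $C$. Also, $B$ crosses a given piece of an edge within a fixed time with probability at least $e^{-C(1+\chi(v))}$, where $v$ is the endpoint behind it. The strong Markov property then gives
\begin{gather}
P_x(\zeta_r\le t)\le e^{Ct-r+1},\label{exit}\\
P_z(H_y\le r+1)\ge\exp\Big\{-C\sum_v(1+\chi(v))\Big\}\quad\text{if }\operatorname{dist}(y,z)\le r,\label{hit}
\end{gather}
where $v$ runs over the endpoints of the edges used by $[y,z]$.

\begin{lemma}\label{Lem:phi}
There is a positive function $\phi$, nonincreasing along rays, such that $e^{\lambda_*t}\phi(B_t)$ is a supermartingale. Consequently $w_\lambda(x,y)\le\phi(x)/\phi(y)\le1$ for $y\preceq x$ and $\lambda\ge-\lambda_*$.
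\end{lemma}

\begin{proof}
If $b=1$, then $\lambda_*=0$ and we take $\phi=1$. Otherwise let $k=\sqrt{2\lambda_*}$ and $\vartheta=\arctan(1/\sqrt b)$. Formula \eqref{lamstar} says that $\vartheta+k\lmax=\arctan\sqrt b<\pi/2$. Set $\phi(\rho)=1$. At distance $s$ below $x^-$ on the edge to $x$, set
\[\phi=\phi(x^-)\cos(\vartheta+ks)/\cos\vartheta .\]
Then $\frac12\phi''+\lambda_*\phi=0$ on the edges, $\nabla\phi(\rho)<0$, and at every other vertex
\[\nabla\phi(x)=k\phi(x)\big(\tan(\vartheta+k\ell_x)-\nu_x/\sqrt b\big)\le0 .\]
This gives the supermartingale property, and optional stopping gives the bound on $w_\lambda$.
\end{proof}

\begin{theorem}[extinction]\label{Thm:ext}
If $\beta\le\lambda_*$, then $\sup_xu(t,x)\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Here $b\ge2$. For $\psi\in H^1(\T)$, integration by parts (first for compact support) gives
\[
\frac12\int(\psi')^2-\lambda_*\int\psi^2\ge\frac12\int\phi^2\big((\psi/\phi)'\big)^2+\frac12|\nabla\phi(\rho)|\,\psi(\rho)^2 .
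\]
The right side vanishes only for $\psi=0$. So the spectrum of $-\frac12\partial_x^2$ lies in $[\lambda_*,\infty)$ and $\lambda_*$ is not an eigenvalue. By the spectral theorem, $\bar u(t,\cdot)\to0$ in $L^2$. Since $\|\psi\|_\infty\le C\|\psi\|_{H^1}$, the operator $P_1$ is bounded from $L^2$ to $L^\infty$, and the claim follows.
\end{proof}

From now on $\beta>\lambda_*$. For a vertex $x\ne\rho$, let $m_x\geq0$ be minus the derivative of $w_\lambda(\cdot,x^-)$ at $x^-$ in the direction of $x$. Let $M_x$ be the sum of $m_y$ over the children $y$ of $x$. Put
\[\mathsf c_x=\cosh(\sqrt{2\lambda}\,\ell_x),\qquad\mathsf s_x=\sinh(\sqrt{2\lambda}\,\ell_x)/\sqrt{2\lambda},\]
with the usual interpretation for $\lambda\le0$. Both are positive for $\lambda\ge-\lambda_*$, because $\sqrt{2\lambda_*}\,\lmax<\pi/2$. Solving $w''=2\lambda w$ on the edge, with the gluing condition at $x$, gives
\begin{equation}\label{Ricc}
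e^{a_\lambda(x)}=\mathsf c_x+M_x\mathsf s_x,\qquad
m_x=\frac{2\lambda\mathsf s_x+M_x\mathsf c_x}{\mathsf c_x+M_x\mathsf s_x}=\frac{\mathsf c_x-w_\lambda(x,x^-)}{\mathsf s_x}.
\end{equation}
The middle expression is strictly increasing in $M_x$. Taking $M_x=0$, and using Lemma \ref{Lem:phi}, we get
\begin{equation}\label{mlow}
m_x\ge\sqrt{2\lambda}\tanh(\sqrt{2\lambda}\,\lmin)\ \text{ if }\lambda>0,\qquad m_x\ge\sqrt{2\lambda_*/b}\ \text{ always}.
\end{equation}

\begin{lemma}\label{Lem:cost}
The function $\lambda\mapsto a_\lambda(x)$ is nonnegative, nondecreasing, concave and continuous on $[-\lambda_*,\infty)$. The following hold uniformly over admissible trees and vertices $x\ne\rho$.
\begin{enumerate}
\item[(1)] On $J_\eps$ we have $|a_\lambda(x)-\chi(x)|+|\partial_\lambda a_\lambda(x)|+|\partial^2_\lambda a_\lambda(x)|\le C_\eps$.
\item[(2)] $a_\lambda(x)\le\chi(x)+C(1+\sqrt{\lambda_+})$ and $a_1(x)\ge(1+\chi(x))/C$.
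\item[(3)] There is $\lambda^*$ such that $a_\lambda(x)/\kappa$ is nonincreasing for $\lambda\ge\lambda^*$.
\item[(4)] Suppose two admissible trees have the same $\ell_x$ and $\nu_x$ and agree up to distance $r$ below $x$. Then their values of $a_\lambda(x)$ differ by at most $C_\eps e^{-r/C_\eps}$ on $J_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{Lem:phi}, H\"older's inequality and monotone convergence.

(1) By \eqref{Ricc} and \eqref{mlow}, each $m_y$ lies in $[1/C_\eps,C_\eps]$. So $e^{a_\lambda(x)}$ is comparable to $1+\nu_x$. The numbers $\partial_\lambda a_\lambda$ and $-\partial_\lambda^2a_\lambda$ are the mean and variance of $H_{x^-}$ under the law tilted by $e^{-\lambda H_{x^-}}\mathbf 1_{\{H_{x^-}<\infty\}}$. Under this law $e^{\eps H_{x^-}/2}$ has mean $\exp(a_\lambda-a_{\lambda-\eps/2})\le C_\eps$.

(2) For $\lambda\ge1$ insert $m_y\le\mathsf c_y/\mathsf s_y$ in \eqref{Ricc}, and for smaller $\lambda$ use monotonicity. The lower bound follows from (1) and $a_1(x)\ge\ln\cosh(\sqrt2\,\lmin)$.

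(3) The ratio $a_\lambda/\kappa$ equals $p\,a_{1/p-\beta}$ with $p=1/\kappa$, and this is a concave function of $p$. By (2), its value at some fixed large $\lambda^*$ is smaller than its value at $\lambda=1$. Concavity gives the claim.

(4) By (1) we may assume $r\ge2\lmax$. Start the two motions at a child $y$ of $x$, and couple them until they hit $x$ or until time $\zeta_{r-\lmax}$. Split according to whether $H_x>t$, and use $w_{-\lambda_*}\le1$. The two values of $w_\lambda(y,x)$ then differ by at most
\[e^{-\eps t}+e^{\lambda_*t}P_y(\zeta_{r-\lmax}\le t).\]
By \eqref{exit}, this is exponentially small in $r$ when $t$ is a small multiple of $r$. By \eqref{Ricc} the same holds for the two values of $m_y$. The two values of $e^{a_\lambda(x)}$ therefore differ by at most $C_\eps\nu_xe^{-r/C_\eps}$, and both are at least $(1+\nu_x)/C_\eps$.
\end{proof}

\subsection{Hubs and traps}

We need two properties of the random tree. Vertices of large degree should contribute little to any path, and every point should be near a region where the population grows at almost the best rate $\kappa_*$. For a vertex $x$ let $\Delta_K(x)=\sum_{y\preceq x}(\chi(y)-K)_+$, the sum being over vertices.

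\begin{lemma}\label{Lem:hub}
Let $\delta,L>0$. For every sufficiently large $K$, and all large $r$, the expected number of vertices with $|x|\le r+\lmax$ and $\Delta_K(x)>\delta r$ is at most $e^{-Lr}$.
\end{lemma}

\begin{proof}
Fix $q>0$. The expected sum of $e^{q\Delta_K(x)}$ over generation $n$ is at most
\[\big(\bE[(1+\nu)e^{q(\ln(1+\nu)-K)_+}]\big)^{n+1}.\]
By dominated convergence this is at most $(2+\bE\nu)^{n+1}$ for large $K$. Only generations $n\le(r+\lmax)/\lmin$ matter. Apply Markov's inequality with $q$ large.
\end{proof}

\begin{definition}\label{Def:good}
An infinite admissible tree is \emph{good} if it has the following two properties.
\begin{enumerate}
\item[(G1)] For each $\delta>0$ there is $K$ such that $\max_{|x|\le r}\Delta_K(x)\le\delta r$ for all large $r$.
\item[(G2)] For each $\eps>0$, all large $r$ and all $|x|\le r$, the principal Dirichlet eigenvalue of $-\frac12\partial_x^2$ on $\mathcal B(x,C_\eps\sqrt r)$ is at most $\lambda_*+\eps$.
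\end{enumerate}
\end{definition}

On a good tree, the sum of $1+\chi$ along any path in $\mathcal B(\rho,r)$ is at most $Cr$ for large $r$. Moreover, for each $\eps>0$ there is $\delta>0$ such that, for large $r$,
\begin{equation}\label{short}
\sum_{v}(1+\chi(v))\le\eps r\quad\text{along every path of length at most $\delta r$ in }\mathcal B(\rho,r).
\end{equation}

\begin{lemma}\label{Lem:good}
Almost surely $\T$ is good.
\end{lemma}

\begin{proof}
(G1) follows from Lemma \ref{Lem:hub} and the Borel--Cantelli lemma.

For (G2), call a vertex $y$ a \emph{trap} if the first $N$ generations of $\T_y$ carry a function that vanishes at $y$ and on generation $N$, and whose Rayleigh quotient $\frac12\int(\psi')^2/\int\psi^2$ is at most $\lambda_*+\eps$. We claim that, for large $N$, the root is a trap with some probability $p>0$.

If $\bP(\nu=1)>0$, use a long path without branching. If $\bP(\nu=0)>0$, use an edge followed by a large finite subtree, with $\psi=1$ on that subtree. If $b\ge2$, consider first the $b$-ary tree with all lengths equal to $\lmax$. There $\phi$ satisfies the gluing condition away from the root and drops by the factor $b^{-1/2}$ along each edge. So all generations contribute equally to $\int\phi^2$, and $\phi$ times a tent function of $|x|$ has quotient $\lambda_*+O(N^{-2})$. A small change of the lengths changes the quotient only slightly. This proves the claim.

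Let $r$ be an integer and $n=\lceil\sqrt r\,\rceil$. The expected number of vertices $y$ with $|y|\le r$ is at most $e^{Cr}$. Consider the first generation of $\T_y$, if any, that has at least $r^2$ vertices. It contains no trap with probability at most $(1-p)^{r^2}$. By Borel--Cantelli, for large $r$ it contains a trap for every such $y$.

Now let $|x|\le r$. Within distance $(n+1)\lmax$ above $x$ there is a vertex $y$ such that $\T_y$ has at least $n$ generations. If one of the first $n$ has at least $r^2$ vertices, we have found a trap. Otherwise their sizes satisfy $1\le z_j<r^2$. Then, for any fixed $\delta>0$ and large $r$, some $j\in[n/2,n)$ satisfies $z_{j+1}\le\delta(z_1+\dots+z_j)$, since otherwise these sums would grow exponentially in $n$. Take $\psi=1$ on the first $j$ generations of $\T_y$, decreasing linearly to zero on the adjacent edges. Its quotient is at most $C(\delta+1/n)$, which is at most $\eps$ if $\delta$ is small.
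\end{proof}

\section{From hitting times to wave propagation on a fixed tree}\label{Sec:arrival}

In this section $\T$ is a fixed good tree.

\begin{theorem}[arrival times]\label{Thm:arrival}
Let $\beta>\lambda_*$.
\begin{enumerate}
\item[(1)] There is $C$ such that $u(t,x)\le\exp\{-\kappa_*(D(x)-C-t)\}$ whenever $t\le D(x)-C$.
\item[(2)] For every $\eps>0$ and all large $r$, we have $u(t,x)\ge1-\eps$ whenever $|x|\le r$ and $t\ge D(x)+\eps r$.
\end{enumerate}
The same statements hold with $\bar u$ and $D^\lin$ in place of $u$ and $D$.
\end{theorem}

By Lemma \ref{Lem:cost}(2) and (G1), for large $r$ and $|x|\le r$,
\begin{equation}\label{Dbounds}
|x|/C-C\le D^\lin(x)\le D(x)\le Cr .
\end{equation}
Both functions are nondecreasing along rays.

\begin{proof}[Proof of Theorem \ref{Thm:arrival}(1)]
Choose a generation $j_0$ such that $u_0$ vanishes at and below it. Let $x$ be a vertex of generation $n>j_0$, fix $\lambda_1\ge\dots\ge\lambda_n>-\lambda_*$, and put $t_j=\sum_{i=j_0+1}^ja_{\lambda_i}(x_i)/\kappa_i$. We claim that
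\[u(t,x_j)\le\min\{1,e^{\kappa_j(t-t_j)}\}\qquad\text{for all }t\ge0,\ j_0\le j\le n .\]
This is clear for $j=j_0$. Assume it for $j$. Since $0<\kappa_{j+1}\le\kappa_j$, it implies $u(t,x_j)\le e^{\kappa_{j+1}(t-t_j)}$ for all $t\geq0$. For $z\in\T_{x_j}$, formula \eqref{FK} with $S=H_{x_j}\wedge t$ gives
\[
u(t,z)\le E_z\big[e^{\beta H_{x_j}}u(t-H_{x_j},x_j);H_{x_j}\le t\big]\le e^{\kappa_{j+1}(t-t_j)}w_{\lambda_{j+1}}(z,x_j).
\]
Taking $z=x_{j+1}$ proves the claim. The same computation and $w\le1$ give $u(t,z)\le e^{\kappa_n(t-t_n)}$ on all of $\T_x$. The first $j_0$ terms in \eqref{D} are bounded and $\kappa_n>\kappa_*$, so (1) follows.

For $\bar u$, Lemma \ref{Lem:phi} gives $\bar u(t,\cdot)\le Ce^{\kappa_*t}\le Ce^{\kappa t}$. Hence $\bar u(t,z)\le Ce^{\kappa t}w_\lambda(z,x_{j_0})$ below $x_{j_0}$, and we optimize over $\lambda$.
\end{proof}

For the lower bound, fix a small $\eps\in(0,\kappa_*/4)$ and choose $\eta\in(0,1)$ with $f(u)\ge(\beta-\eps)u$ on $[0,\eta]$. Put $U(t,x)=\inf_{t'\ge t}u(t',x)$. For any points $y,z$ and any $t,s>0$,
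\begin{align}
U(t+s,z)&\ge U(t,y)\,P_z(H_y\le s),\label{step0}\\
U(t+s,z)&\ge\min\{U(t,y),\eta e^{-\beta s}\}\,E_z\big[e^{(\beta-\eps)H_y};H_y\le s\big].\label{step}
\end{align}
The first inequality follows from \eqref{FK}. For the second, let $\delta$ be the minimum on the right. The function $(s',z)\mapsto\delta E_z[e^{(\beta-\eps)H_y};H_y\le s']$ stays below $\eta$ for $s'\le s$. It is therefore a subsolution of \eqref{FKPP} off $y$, with initial value $0$ and boundary value $\delta$. Compare it with $u$, starting from any time $t'\ge t$.

Next let $\psi$, with $\max\psi=1$, be the principal eigenfunction of a ball as in (G2). Then
\begin{equation}\label{sub}
\delta e^{(\kappa_*-2\eps)s}\psi\ \text{ is a subsolution as long as }\ \delta e^{(\kappa_*-2\eps)s}\le\eta ,
\end{equation}
and $\delta\psi$ is a stationary subsolution for $\delta\le\eta$. Since $u(1,\cdot)\ge\delta\psi$ for some $\delta>0$, \eqref{step0} shows that $U(t_0,\rho)>0$ for some $t_0$.

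The next lemma says that a small population near $x$ grows at almost the rate $\kappa_*$ until it saturates.

\begin{lemma}\label{Lem:growth}
Suppose $|x|\le r$, $h\ge0$ and $U(t,x)\ge e^{-h}$. Then
\[
U\Big(t+\frac h{\kappa_*-2\eps}+o(r),\,z\Big)\ge1-o(1)\qquad\text{whenever }\operatorname{dist}(z,x)\le\lmax ,
\]
where the error terms, as $r\to\infty$, are uniform in $t$, $h$, $x$ and $z$.
\end{lemma}

\begin{proof}
By \eqref{hit}, \eqref{short} and \eqref{step0}, a lower bound on $U$ can be moved a distance $o(r)$ inside $\mathcal B(\rho,3r)$ in time $o(r)$, losing a factor $e^{-o(r)}$. Let $r_1=O(\sqrt r)$ be the radius that (G2) provides for centres in $\mathcal B(\rho,2r)$. Choose $\omega=o(r)$ with $\omega\ge r_1$ such that moving a distance $r_1$ loses at most $e^{-\omega}$. Put $r_2=\sqrt{\omega r}$, so that $\omega\ll r_2\ll r$.

At time $t+o(r)$ we have $U\ge e^{-h-o(r)}$ on $\mathcal B(x,2r_2)$. For each $y\in\mathcal B(x,r_2)$, apply \eqref{sub} on $\mathcal B(y,r_1)$. After a further time $h/(\kappa_*-2\eps)+o(r)$, we have $U\ge\eta$ at the maximum point of the eigenfunction. Moving back to $y$, we find a time $t_1=t+h/(\kappa_*-2\eps)+o(r)$ such that
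\[U(t_1,\cdot)\ge\eta e^{-\omega}\quad\text{on all of }\mathcal B(x,r_2).\]

Let $\dot\varphi=f(\varphi)$ with $\varphi(0)=\eta e^{-\omega}$, and let $s=2\omega/(\beta-\eps)$. Then $\varphi$ reaches $\eta$ by time $s/2$, so $\varphi(s)\to1$. For $t'\ge t_1$, the difference $\varphi(\cdot)-u(t'+\cdot,\cdot)$ solves a linear equation with potential bounded by $\|f'\|_\infty$. Initially it is at most $1$, and it is nonpositive on $\mathcal B(x,r_2)$. Hence
\[\varphi(s)-u(t'+s,z)\le e^{\|f'\|_\infty s}P_z(\zeta_{r_2-\lmax}\le s),\]
which tends to $0$ by \eqref{exit}, because $s\ll r_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:arrival}(2)]
Let $x=x_n$ be a vertex with $|x|\le r$.

\emph{Step 1: the optimal schedule.} Maximize the sum in \eqref{D} over nonincreasing sequences in $[-\lambda_*+\eps,\infty)$. By Lemma \ref{Lem:cost}(3), for small $\eps$ there is a maximizer $(\lambda_i)$ in $J_\eps$. Its value $D_\eps$ is at most $D(x)$. Put
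\[
a_i=a_{\lambda_i}(x_i),\qquad s_i=\partial_\lambda a_{\lambda_i}(x_i),\qquad p_i=1/\kappa_i,\qquad\mu_j=\sum_{i=1}^j(a_i-\kappa_is_i).
\]
The constraint reads $p_1\le\dots\le p_n\le p_{n+1}:=1/(\kappa_*+\eps)$. The derivative of the $i$-th term with respect to $p_i$ is $a_i-\kappa_is_i$. We may always decrease $p_1,\dots,p_j$ by the same small amount, and we may increase them when $p_j<p_{j+1}$. Therefore
\begin{equation}\label{KKT}
\mu_j\ge0\quad\text{and}\quad\mu_j(p_{j+1}-p_j)=0\qquad(1\le j\le n).
\end{equation}
Since $s_i=p_ia_i-p_i(\mu_i-\mu_{i-1})$, summation by parts gives
\begin{equation}\label{budget}
\sum_{i=1}^ns_i+\frac{\mu_n}{\kappa_*+\eps}=D_\eps\le D(x)\le Cr .
\end{equation}
We will show that the solution reaches $x_j$ at time about $s_1+\dots+s_j$, with height about $e^{-\mu_j}$.

\emph{Step 2: following the schedule.} Cut the path into $O(\sqrt r)$ pieces of at most $\sqrt r$ edges. Let $[x_j,x_k]$ be one of them. Under $P_{x_k}$, the time $H_{x_j}$ is the sum of the passage times $\mathcal H_i$ from $x_i$ to $x_{i-1}$, for $j<i\le k$. Tilt the law of each $\mathcal H_i$ by $e^{a_i-\lambda_i\mathcal H_i}\mathbf 1_{\{\mathcal H_i<\infty\}}$. The tilted variables are independent, with means $s_i\le C_\eps$ and variances at most $C_\eps$. By Chebyshev's inequality, with tilted probability at least $1/2$ both $\sum(\mathcal H_i-s_i)$ and $\sum\kappa_i(\mathcal H_i-s_i)$ are at most $C_\eps r^{1/4}$ in absolute value. So, for $s=\sum_{j<i\le k}s_i+C_\eps r^{1/4}$,
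\begin{equation}\label{tilt}
E_{x_k}\big[e^{(\beta-\eps)H_{x_j}};H_{x_j}\le s\big]\ge\tfrac12\exp\big\{-(\mu_k-\mu_j)-\eps s-C_\eps r^{1/4}\big\}.
\end{equation}

Choose $\delta_0=e^{-O(\sqrt r)}$ smaller than $U(t_0,\rho)$ and smaller than $\eta e^{-\beta s}$ for every piece. Apply \eqref{step} and \eqref{tilt} to the pieces in turn. At the start $x_j$ of each piece we have a lower bound on $U$ of the form $\delta_0e^{-\mu_j-\mathcal E}$, where $\mathcal E\ge0$ is the accumulated error. \emph{Because $\mu_j\ge0$}, this bound is below $\eta e^{-\beta s}$, so the minimum in \eqref{step} does not reduce it. Using \eqref{budget} to bound the sum of the terms $\eps s$, we arrive at
\[
U\Big(\sum_{i=1}^ns_i+o(r),\,x\Big)\ge\exp\{-\mu_n-C\eps r-o(r)\}.
\]

\emph{Step 3: saturation.} By Lemma \ref{Lem:growth} and \eqref{budget}, $u\ge1-o(1)$ at $x$ and on the adjacent edges at all times after
\[\sum_{i=1}^ns_i+\frac{\mu_n+C\eps r}{\kappa_*-2\eps}+o(r)\le D(x)+C\eps r+o(r).\]
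Since $\eps$ is arbitrary, this proves (2).

For $\bar u$, maximize over constant sequences only. Then \eqref{KKT} holds for $j=n$, and \eqref{budget} holds with $D^\lin$ in place of $D$. Inequality \eqref{step} holds for $\bar u$ without the term $\eta e^{-\beta s}$, so the signs of the other $\mu_j$ play no role. The proof of Lemma \ref{Lem:growth} applies to $\bar u$, which dominates the solution of \eqref{FKPP} started at any time from $\min(\bar u,1)$.
\end{proof}

To compute $D$ we will hold the parameters fixed over stretches of the path.

\begin{lemma}\label{Lem:freeze}
For each small $\eps>0$ there is $\delta>0$ such that the following holds for large $r$ and $|x|\le r$. Divide $[\rho,x]$ into segments of length at most $\delta r$. Requiring the $\lambda_i$ to lie in $J_\eps$ and to be constant on each segment lowers $D(x)$ by at most $C\eps r$. Requiring $\lambda\in J_\eps$ lowers $D^\lin(x)$ by at most $C\eps r$.
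\end{lemma}

\begin{proof}
Replace each $\lambda_i$ by the nearest point of $J_\eps$. This preserves monotonicity. By Lemma \ref{Lem:cost}(3) and the monotonicity of $a_\lambda$, it multiplies each term by at least $\kappa_*/(\kappa_*+\eps)$. By \eqref{Dbounds} the loss is at most $C\eps r$.

On $J_\eps$, the function $a_\lambda(y)/\kappa$ has Lipschitz constant at most $C_\eps(1+\chi(y))$. The oscillations of a monotone sequence over the segments add up to at most $|J_\eps|$. So giving each segment its first value of $\lambda_i$ costs at most $C_\eps|J_\eps|$ times the largest sum of $1+\chi$ over a segment. Now use \eqref{short}.
\end{proof}

\section{Large deviations along the paths of the tree}\label{Sec:LD}

The cost of an edge depends on the whole subtree below it, so the costs along a path are not independent. We approximate them by a branching structure with finitely many types.

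Let $\cL_R(v)$ denote the set $\cL_R$ of the tree $\T_v$. A \emph{block} is a path $[v,x]$ with $x\in\cL_R(v)$. Its length lies in $[R,R+\lmax)$, and its cost is $A_\lambda(x)-A_\lambda(v)$. Given the part of $\T_v$ above $\cL_R(v)$, the trees $\T_x$ with $x\in\cL_R(v)$ are independent copies of $\T$. A \emph{chain} is a sequence of blocks, each starting where the previous one ends. Put
\[Z_r(\lambda,q)=\bE\sum_{x\in\cL_r}e^{qA_\lambda(x)} .\]

\begin{lemma}\label{Lem:types}
For each small $\eps>0$ there are $R\ge1/\eps$, a set $\Sigma$ of at most $e^{\eps R}$ types, and continuous concave functions $\alpha_\sigma\ge0$ on $J_\eps$ for $\sigma\in\Sigma$, with the following properties. Each block $[v,x]$ has a type, determined by $x$ and the part of $\T_v$ above $\cL_R(v)$. Let $e^{Rh_\sigma}>0$ be the expected number of blocks of type $\sigma$ starting at a given vertex.
\begin{enumerate}
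\item[(1)] For $\lambda\in J_\eps$ and $|q|\le1/(\eps\kappa_*)$, all limit points of $r^{-1}\ln Z_r(\lambda,q)$ are within $\eps$ of $\max_\sigma\{h_\sigma+q\alpha_\sigma(\lambda)\}$.
\item[(2)] Almost surely, for each vertex $v$ and all large $k$, every chain of $k$ blocks from $v$, with types $\sigma_1,\dots,\sigma_k$, satisfies
\[\sum_{i=1}^k\sup_{\lambda\in J_\eps}\big|\text{\rm cost of block }i-R\alpha_{\sigma_i}(\lambda)\big|\le\eps kR .\]
\end{enumerate}
In particular, the limit \eqref{Psi} exists and is finite.
\end{lemma}

\begin{proof}
Let $Q=1/(\eps\kappa_*)$ and $\delta=\eps/(10(1+Q))$.

\emph{Step 1: truncation.} Let $a^K_\lambda(y)=a_\lambda(y)-(\chi(y)-K)_+$, and define $A^K_\lambda$ and $Z^K_r$ from these costs. By Lemma \ref{Lem:cost}(1), for large $K$ the function $a^K_\lambda(y)$ on $J_\eps$ is concave, is $C_\eps$-Lipschitz, and takes values in $[0,K+C_\eps]$. Also $0\le A_\lambda-A^K_\lambda\le\Delta_K$.

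The moment assumption gives $Z_r,Z_r^K\le e^{C_\eps r}$ for $|q|\le2Q$ and $r\ge1$, uniformly in $K$. The Cauchy--Schwarz inequality gives $Z_r(\lambda,q)Z_r(\lambda,-q)\ge p_\infty^2$, and likewise for $Z^K_r$. So both are at least $e^{-C_\eps r}$. Fix $K$ as in Lemma \ref{Lem:hub}, with $L$ large compared with $C_\eps$. By Cauchy--Schwarz again, vertices with $\Delta_K>\delta r$ contribute a vanishing fraction of $Z_r$ and of $Z_r^K$ when $|q|\le Q$. Hence, for large $r$,
\begin{equation}\label{trunc}
|\ln Z_r(\lambda,q)-\ln Z^K_r(\lambda,q)|\le Q\delta r+1 .
\end{equation}

\emph{Step 2: types.} Given a block $[v,x]$, replace every tree $\T_z$ with $z\in\cL_R(v)$ by one fixed admissible tree. Let $R\hat\alpha(\lambda)$ be the truncated cost of the block after this replacement. It differs from the true truncated cost by at most a constant that does not depend on $R$. Indeed, the last edge contributes at most $K+C_\eps$, and by Lemma \ref{Lem:cost}(4) the others contribute a geometric series.

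For $R\ge1$, the functions $\hat\alpha$ lie in a fixed compact set of nonnegative concave functions in $C(J_\eps)$. Partition this set into finitely many Borel cells of diameter at most $\delta$, and choose a function $\alpha_\sigma$ in each cell $\sigma$. The type of the block is the cell containing $\hat\alpha$. We discard types that almost surely do not occur. For large $R$ we have $\#\Sigma\le e^{\eps R}$, and the truncated cost of a block of type $\sigma$ is within $2\delta R$ of $R\alpha_\sigma$, whatever lies below it. By Lemma \ref{Lem:hub} and Borel--Cantelli, the truncation changes the cost of a long chain by at most $2\delta kR$. This proves (2).

\emph{Step 3: moments.} Let $k=\lfloor r/(R+\lmax)\rfloor$. Every vertex of $\cL_r$ lies below the end $x$ of a chain of $k$ blocks from $\rho$, and $0<r-|x|\le r':=r\lmax/R+R+\lmax$. Given the tree above the ends of these chains, the expected number of vertices of $\cL_r$ below $x$ lies between $p_\infty$ and $e^{Cr'}$. The truncated cost from $x$ to such a vertex is at most $C(K+C_\eps)r'$. By independence,
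\[
\bE\sum_{\text{chains}}\exp\Big\{qR\sum_{i=1}^k\alpha_{\sigma_i}(\lambda)\Big\}=\Big(\sum_\sigma e^{R(h_\sigma+q\alpha_\sigma(\lambda))}\Big)^k .
\]
Therefore all limit points of $r^{-1}\ln Z^K_r$ are within $2Q\delta+O(1/R)$ of $\max_\sigma\{h_\sigma+q\alpha_\sigma(\lambda)\}$. Take $R$ large and use \eqref{trunc} to obtain (1). Letting $\eps\to0$ shows that \eqref{Psi} exists.
\end{proof}

We record the consequences in the form in which they will be used. Put $g_\sigma(\lambda)=\alpha_\sigma(\lambda)/\kappa$, which is a concave function of $1/\kappa$. Part (1) gives $|\max_\sigma h_\sigma-\Psi_0|\le\eps$ and, for $\lambda\in J_\eps$,
\begin{equation}\label{Fapprox}
\begin{aligned}
\big|\max_\sigma\{g_\sigma(\lambda)+\theta h_\sigma\}-F(\lambda,\theta)\big|&\le\eps\theta&&\text{if }\theta\ge\eps,\\
\big|\min_\sigma\{g_\sigma(\lambda)+\theta h_\sigma\}-F(\lambda,\theta)\big|&\le\eps|\theta|&&\text{if }\theta\le-\eps .
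\end{aligned}
\end{equation}
Part (2) and Lemma \ref{Lem:freeze} show that the end $x$ of a long chain from a fixed vertex satisfies
\begin{equation}\label{Dapprox}
\Big|D(x)-R\max_{\substack{\lambda_1\ge\dots\ge\lambda_k\\\lambda_i\in J_\eps}}\ \sum_{i=1}^kg_{\sigma_i}(\lambda_i)\Big|\le C\eps kR .
\end{equation}
For any fixed $N$, this remains true if the $\lambda_i$ are required to be constant on consecutive groups of $N$ blocks. It holds for $D^\lin$ if all the $\lambda_i$ are required to be equal.

The function $\Psi(\lambda,\cdot)$ is convex and nondecreasing, and $\Psi(\lambda,0)=\Psi_0$. Also $F(\lambda,1)\le C$ uniformly in $\lambda$, since $a_\lambda/\kappa\le C(1+\chi)$. These facts give
\begin{equation}\label{Fprop}
\begin{aligned}
&F(\lambda,\theta)\ge\theta\Psi_0\quad\text{and}\quad F(\lambda,\theta+\eps)\le F(\lambda,\theta)+\eps\Psi_0&&\text{for }\theta>0,\\
&\theta\Psi_0\le F(\lambda,\theta)\le C+\theta\Psi_0&&\text{for }\theta<0 .
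\end{aligned}
\end{equation}
In particular $\tau_\out$, $\tau_\lin$ and $\tau_\inn$ are finite and nonnegative.

For a probability vector $\pi$ on $\Sigma$, write $h(\pi)=\sum_\sigma\pi_\sigma h_\sigma$ and $g_\pi=\sum_\sigma\pi_\sigma g_\sigma$.

\begin{lemma}\label{Lem:words}
Let $S_1,S_2\in\Sigma^N$ be words with letter frequencies $\pi_1,\pi_2$, and let $0<s\le1$. Suppose that $h(\pi_1)>0$ and $sh(\pi_1)+(1-s)h(\pi_2)>0$. Almost surely there is a vertex $v$ with the following properties.
\begin{enumerate}
\item[(1)] Some infinite chain from $v$ has types $S_1S_1S_1\cdots$.
\item[(2)] For all large $k$, some chain from $v$ spells $\lfloor sk\rfloor$ copies of $S_1$ followed by $k-\lfloor sk\rfloor$ copies of $S_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ends of the chains from $v$ that spell $j$ copies of $S_i$ form generation $j$ of a Galton--Watson process. Its offspring law has finite variance and mean $\Lambda_i=e^{NRh(\pi_i)}$. Since $\Lambda_1>1$, the $S_1$-process from a given vertex survives with positive probability. The generation sizes of $\T$ tend to infinity almost surely, and the processes started in one generation are independent. So the $S_1$-process from some vertex $v$ survives. This gives (1), because the process is locally finite.

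Let $X_j$ be its generation sizes. On survival, $X_j/\Lambda_1^j$ has a positive limit. By the second moment method, an $S_2$-process survives $n\le k$ generations with probability at least $C^{-1}k^{-1}\min(1,\Lambda_2)^n$, where $C$ depends on $S_2$. Let $j=\lfloor sk\rfloor$. Given the $S_1$-process up to generation $j$, the subtrees below its $X_j$ individuals are independent copies of $\T$. So the probability that $X_j\ge\Lambda_1^j/k$ and the chain in (2) does not exist is at most
\[\exp\big\{-C^{-1}k^{-2}\Lambda_1^j\min(1,\Lambda_2)^{k-j}\big\}.\]
This is summable in $k$, since $\Lambda_1>1$ and $\Lambda_1^s\Lambda_2^{1-s}>1$. Apply Borel--Cantelli to each of the countably many possible $v$.
\end{proof}

\section{Variational formulas for the speeds}\label{Sec:speeds}

\begin{theorem}[inner and outer speeds]\label{Thm:speeds}
Let $\beta>\lambda_*$. Almost surely, as $r\to\infty$,
\begin{equation}\label{limits}
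\frac1r\min_{\cL_r}D\to\tau_\out,\quad\frac1r\min_{\cL_r}D^\lin\to\tau_\out,\quad
\frac1r\max_{|x|\le r}D\to\tau_\inn,\quad\frac1r\max_{|x|\le r}D^\lin\to\tau_\lin .
\end{equation}
These limits are positive and finite. The solution of \eqref{FKPP} has inner speed $1/\tau_\inn$ and outer speed $1/\tau_\out$. The solution of \eqref{LIN} has inner speed $1/\tau_\lin$ and outer speed $1/\tau_\out$.
\end{theorem}

\begin{proof}
Given \eqref{limits}, positivity follows from \eqref{Dbounds}. The statements about speeds then follow from Theorem \ref{Thm:arrival} and Lemma \ref{Lem:good}, since $D$ and $D^\lin$ are nondecreasing along rays. We prove \eqref{limits} in four steps. In Steps 2--4, $\eps$ is small and the types are those of Lemma \ref{Lem:types}.

\medskip
\emph{Step 1: no path is too fast.} Let $\theta<0$ and $\tau<F(\lambda,\theta)$. The expected number of $x\in\cL_n$ with $A_\lambda(x)\le\kappa\tau n$ is at most
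\[e^{\tau n/|\theta|}Z_n\Big(\lambda,\frac1{\theta\kappa}\Big)=\exp\Big\{\frac{n(\tau-F(\lambda,\theta))}{|\theta|}+o(n)\Big\}.\]
This is summable in $n$. Hence $\liminf r^{-1}\min_{\cL_r}D^\lin\ge\tau_\out$, and the same holds for $D\ge D^\lin$.

\medskip
\emph{Step 2: a fast ray.} The set $\Pi=\{\pi:h(\pi)\ge\eps\}$ is nonempty, compact and convex. The function $g_\pi(\lambda)$ is linear in $\pi$ and concave in $1/\kappa$. By the minimax theorem \cite{Sion} and linear programming duality,
\[
\min_{\pi\in\Pi}\max_{\lambda\in J_\eps}g_\pi(\lambda)=\max_{\lambda\in J_\eps}\min_{\pi\in\Pi}g_\pi(\lambda)
=\max_{\lambda\in J_\eps}\ \sup_{\theta\le0}\ \min_\sigma\{g_\sigma(\lambda)+\theta(h_\sigma-\eps)\}.
\]
Put $\theta'=\theta-\eps$. Using $h_\sigma\le\Psi_0+\eps$, then \eqref{Fapprox}, and then \eqref{Fprop}, we bound the last minimum by
\[
F(\lambda,\theta')+2\eps|\theta'|+C\eps\le\Big(1-\frac{2\eps}{\Psi_0}\Big)F(\lambda,\theta')+C\eps\le\tau_\out+C\eps .
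\]
So there is a rational $\pi$ with $h(\pi)>0$ and $\max_{J_\eps}g_\pi\le\tau_\out+C\eps$. Take a word of some length $N$ with frequencies $\pi$. Lemma \ref{Lem:words}(1) gives a ray that eventually repeats this word. Apply \eqref{Dapprox} with parameters constant on each copy of the word. The end $x$ of the $k$-th copy satisfies $D(x)\le(\tau_\out+C\eps)kNR$ and $|x|\ge kNR$. Hence $\limsup r^{-1}\min_{\cL_r}D\le\tau_\out+C\eps$. This proves the first two limits.

\medskip
\emph{Step 3: a slow path.} Fix $\lambda_1\ge\lambda_2>-\lambda_*$ and $s\in(0,1]$, and let $\tau$ be the corresponding infimum in \eqref{tauin}. Take $\eps$ so small that $\lambda_1,\lambda_2\in J_\eps$. Consider the linear program of maximizing $sg_{\pi_1}(\lambda_1)+(1-s)g_{\pi_2}(\lambda_2)$ subject to
\[
s\,(h(\pi_1)-\eps)\ge0,\qquad s\,(h(\pi_1)-\eps)+(1-s)(h(\pi_2)-\eps)\ge0 .
\]
It is feasible. With multipliers $\theta_1-\theta_2$ and $\theta_2$ for the two constraints, its value is
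\[
\inf_{\theta_1\ge\theta_2\ge0}\{sG(\lambda_1,\theta_1)+(1-s)G(\lambda_2,\theta_2)\},\qquad G(\lambda,\theta)=\max_\sigma\{g_\sigma(\lambda)+\theta(h_\sigma-\eps)\}.
\]
Put $\theta'=\theta+\eps$. As in Step 2,
\[
G(\lambda,\theta)\ge F(\lambda,\theta')-2\eps\theta'-C\eps\ge\Big(1-\frac{2\eps}{\Psi_0}\Big)F(\lambda,\theta')-C\eps .
\]
So the value of the program is at least $\tau-C\eps$.

Approximate an optimal pair by the frequencies of two words of the same length $N$, keeping the hypotheses of Lemma \ref{Lem:words}. For every large $k$, part (2) of that lemma provides a chain. Its end $x$ satisfies $|x|\le(1+C\eps)kNR$. In \eqref{Dapprox} use $\lambda_1$ on the copies of $S_1$ and $\lambda_2$ on the copies of $S_2$. This gives $D(x)\ge(\tau-C\eps)kNR$. Hence $\liminf r^{-1}\max_{|x|\le r}D\ge\tau_\inn$. When $s=1$ only one parameter is used, so the same argument gives $\liminf r^{-1}\max_{|x|\le r}D^\lin\ge\tau_\lin$.

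\medskip
\emph{Step 4: no path is slower.} For a chain from $\rho$, put $e_i=h_{\sigma_i}+2\eps$. The expected number of chains of $k$ blocks with $e_1+\dots+e_k<0$ is at most $(\#\Sigma)^ke^{-2\eps Rk}\le e^{-\eps Rk}$. So almost surely there is $k_0$ such that every chain from $\rho$ satisfies
\begin{equation}\label{prefix}
e_1+\dots+e_j\ge0
\end{equation}
for all $j\ge k_0$ up to its length. Replace the first $k_0$ types by a type with maximal $h_\sigma$. This changes the sum in \eqref{Dapprox} by a bounded amount, and it makes \eqref{prefix} hold for all $j$.

Take a chain of $k$ blocks and $\lambda_1\ge\dots\ge\lambda_k$ in $J_\eps$. Write $g_i=g_{\sigma_i}(\lambda_i)$. By \eqref{Fapprox} and \eqref{Fprop}, for every $\theta>0$,
\begin{equation}\label{one}
g_i+(\theta+\eps)e_i\le F(\lambda_i,\theta+\eps)+3\eps(\theta+\eps)\le\Big(1+\frac{3\eps}{\Psi_0}\Big)\big(F(\lambda_i,\theta)+\eps\Psi_0\big).
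\end{equation}
If $e_i\ge0$, this gives $g_i\le\tau_\lin+C\eps\le\tau_\inn+C\eps$.

Next suppose that $i<j$ and $e_i>0>e_j$, and choose $s$ with $se_i+(1-s)e_j=0$. Let $\theta_1\ge\theta_2>0$. Add \eqref{one} for $(i,\theta_1)$ and for $(j,\theta_2)$, with weights $s$ and $1-s$. The terms containing $e_i$ and $e_j$ add up to $(\theta_1-\theta_2)se_i\ge0$ and can be dropped. Since $\lambda_i\ge\lambda_j$, taking the infimum over $\theta_1\ge\theta_2$ gives
\[sg_i+(1-s)g_j\le\tau_\inn+C\eps .\]

By \eqref{prefix}, we can go through the negative $e_j$ in order and cancel each of them against unused portions of earlier positive $e_i$. This writes the counting measure on $\{1,\dots,k\}$ as a positive combination of point masses $\delta_i$ with $e_i\ge0$ and of pairs $s\delta_i+(1-s)\delta_j$ as above. Therefore $\sum_ig_i\le k(\tau_\inn+C\eps)$. If all the $\lambda_i$ are equal, we simply sum \eqref{one} over $i$ and use \eqref{prefix}, obtaining $\sum_ig_i\le k(\tau_\lin+C\eps)$.

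Finally, every point with $|x|\le r$ lies within distance $R+\lmax$ below the end of a chain from $\rho$ with $k\le r/R$ blocks. By \eqref{short} and Lemma \ref{Lem:cost}(2), this last stretch adds $o(r)$ to $D$ and to $D^\lin$. Now \eqref{Dapprox} gives the upper bounds for the last two limits in \eqref{limits}.
\end{proof}

\begin{remark}[regular trees]\label{Rem:regular}
If $\nu=b$ and $\ell$ are constant, then $a_\lambda$ is the same on all edges and $F(\lambda,\theta)=a_\lambda/(\ell\kappa)+\theta\Psi_0$. All the speeds then equal
\[\inf_{\lambda>-\lambda_*}\frac{\ell\,(\beta+\lambda)}{a_\lambda}.\]
In the range of $\beta$ treated in \cite{FHT} the infimum is attained at some $\lambda\ge0$, and this is their formula for the regular tree of degree $b+1$.
\end{remark}

\section{Comparison of the speeds}\label{Sec:compare}

\subsection{Typical rays and the absence of a single front}

We use the standard cascade measures on the set of rays \cite{KP,Lyons97}. Let $\gamma$ be a positive function with $\bE\gamma(\ell,\nu)=1$ and $\sup\gamma<e^{\Psi_0\lmin}$. Give each vertex $x$ of the second generation the weight
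\[W(x)=e^{-\Psi_0|x|}\,\gamma(\ell_z,\nu_z),\]
where $z$ is the first sibling of $x^-$. The last factor is omitted if $x^-$ has no sibling. Then $\bE\sum W=1$, $\sup W<1$, and $\sum W$ has finite variance.

Multiply such weights along paths, two generations at a time. The total weight of generation $2n$ is a martingale bounded in $L^2$, and its limit is positive almost surely on survival. The limits in all subtrees define a measure $\mathsf m_\gamma$ on rays. For $\gamma=1$ this is the \emph{branching measure}, the natural uniform measure on rays.

The probability measure $\mathbf Q_\gamma=\bP(d\T)\,\mathsf m_\gamma(d\xi)$ has the following spine description \cite{Lyons97}. The successive double steps of the ray $\xi=(\xi_0,\xi_1,\dots)$, together with the trees hanging from them, are i.i.d. The vertices of the ray have size-biased offspring numbers, and its edge lengths have the law of $\ell$ tilted by $e^{-\Psi_0\ell}$. For the first child $z$ of $\xi_{2i}$ that is not on the ray, the law of $(\ell_z,\nu_z)$ is tilted by $\gamma$. Everything else keeps its law under $\bP$. Writing $\mathbf Q_\gamma$ also for the expectation, put
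\[
\alpha_\gamma(\lambda)=\frac{\mathbf Q_\gamma[A_\lambda(\xi_2)]}{\mathbf Q_\gamma[\,|\xi_2|\,]},\qquad
\tau_\gamma=\max_{\lambda\ge-\lambda_*}\frac{\alpha_\gamma(\lambda)}{\beta+\lambda}.
\]
By Lemma \ref{Lem:cost}, $\alpha_\gamma$ is finite and continuous on $[-\lambda_*,\infty)$ and the maximum is attained. We write $\alpha_1$ and $\tau_1$ for the case $\gamma=1$, and set $c_\typ=1/\tau_1$.

\begin{theorem}[no single front]\label{Thm:strict}
Let $\beta>\lambda_*$. Almost surely, $u$ has speed $c_\typ$ along $\mathsf m_1$-almost every ray. If $\nu$ and $\ell$ are not both constant, then
\[c_\inn\le c_\lin<c_\typ<c_\out .\]
\end{theorem}

\begin{proof}
Under $\mathbf Q_\gamma$ the tree is good almost surely, since its law is absolutely continuous with respect to $\bP$. The costs of the double steps are shifts of one function of an i.i.d.\ sequence. By the ergodic theorem, $A_\lambda(\xi_n)/|\xi_n|\to\alpha_\gamma(\lambda)$ for rational $\lambda$, and by concavity the convergence is uniform on each $J_\eps$. Apply Lemma \ref{Lem:freeze} with a fixed large number of segments of almost equal length. It shows that
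\[D(\xi_n)/|\xi_n|\to\tau_\gamma\quad\text{and}\quad D^\lin(\xi_n)/|\xi_n|\to\tau_\gamma .\]
By Theorem \ref{Thm:arrival}, the speed along $\xi$ is $1/\tau_\gamma$. By \eqref{limits},
\begin{equation}\label{sandwich}
\tau_\out\le\tau_\gamma\le\tau_\lin\le\tau_\inn .
\end{equation}
It therefore suffices to find $\gamma_\pm$ with $\alpha_{\gamma_-}<\alpha_1<\alpha_{\gamma_+}$ at every point of $[-\lambda_*,\infty)$. Since the maxima are attained, this gives $\tau_{\gamma_-}<\tau_1<\tau_{\gamma_+}$.

Take $\gamma_\pm=1\pm\delta\Gamma$, where $\delta$ is small and $\Gamma$ is bounded, centred and not almost surely zero. If $\nu$ is not constant, let $\Gamma$ be a nondecreasing function of $\nu$. Otherwise let it be a nonincreasing function of $\ell$. Couple $\mathbf Q_{\gamma_-}$, $\mathbf Q_1$ and $\mathbf Q_{\gamma_+}$ so that they differ only at the tilted side children $z$. In the first case, going from one measure to the next adds children to $z$, with independent edges and subtrees. In the second case it shortens the edge to $z$. Each change occurs with positive probability.

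Fix $\lambda\ge-\lambda_*$. We claim that these changes never decrease $m_z$, and that they increase it with positive probability.

In the first case, $m_z$ is strictly increasing in $M_z$, and each new child $y$ adds $m_y\ge0$ to $M_z$. By \eqref{mlow}, $m_y>0$ unless $\lambda=\lambda_*=0$. In that remaining case $m_y>0$ when Brownian motion on $\T_y$ is transient. This has positive probability, since supercritical Galton--Watson trees are transient on survival \cite{Lyons90}.

In the second case $\nu=b\ge2$. By \eqref{Ricc}, as a function of the edge length, $m_z$ solves $\partial_\ell m=2\lambda-m^2$ with initial value $M_z>0$. It is strictly decreasing if $\lambda\le0$. If $\lambda>0$, then $e^{-\lambda t-\sqrt{2\lambda}|B_t|}$ is a supermartingale, so $m_y\ge\sqrt{2\lambda}$ for every $y$. Then $M_z>\sqrt{2\lambda}$, and again $m_z$ is strictly decreasing. This proves the claim.

Now kill the Brownian motion at $\xi_n$. The recursion \eqref{Ricc} along the ray then starts from $m_{\xi_n}=\mathsf c_{\xi_n}/\mathsf s_{\xi_n}$, and it is increasing in all the inputs $m_z$. Letting $n\to\infty$, we see that every $m_{\xi_i}$ and $a_\lambda(\xi_i)$ is nondecreasing under the coupling. Moreover $a_\lambda(\xi_2)$ increases strictly whenever $m_z$ does for the tilted child $z$ of $\xi_2$. The lengths along the ray are unchanged. Hence $\alpha_{\gamma_-}(\lambda)<\alpha_1(\lambda)<\alpha_{\gamma_+}(\lambda)$.
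\end{proof}

\subsection{The inner speed need not be linearly determined}

\begin{theorem}[failure of linear determinacy]\label{Thm:nonlinear}
Let $\ell=1$, $\bP(\nu=N)=1-N^{-3}$, $\bP(\nu=N^2)=N^{-3}$, and $\beta=\frac12(\ln N)^2$. Then $c_\inn<c_\lin$ for all large integers $N$.
\end{theorem}

\begin{proof}
Write $L=\ln N$ and $k=\sqrt{2\lambda_+}$. Note that $\lambda_*<\pi^2/8$. In this proof constants do not depend on $N$.

The tree has no leaves, so for $\lambda>0$ we have $k\le m_y\le k\coth k$, as in the previous proof and by \eqref{Ricc}. Hence $\nu_x\sinh k\le e^{a_\lambda(x)}\le(1+\nu_x)\cosh k$. Using also the monotonicity in $\lambda$, we obtain for $q>0$
\begin{equation}\label{ex}
q(k-C)+\ln\bE\nu^{1+q}\le\Psi(\lambda,q)\le q(k+C)+\ln\bE\nu^{1+q}.
\end{equation}
The upper bound holds for all $\lambda>-\lambda_*$, and the lower bound for $k\ge1$. We will use the identity
\[
\max_{z\ge0}\frac{2(z+a)}{1+z^2}=a+\sqrt{1+a^2},\qquad\text{with the maximum at }z=\sqrt{1+a^2}-a .
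\]

For $\tau_\lin$, choose $\theta=1/(2\kappa)$, that is, $q=2$. Since $\bE\nu^3\le2N^3$, the substitution $k=Lz$ gives
\[
L\tau_\lin\le L\sup_\lambda\frac{k+\frac32L+C}{\beta+\lambda}\le\frac{3+\sqrt{13}}2+o(1).
\]

For $\tau_\inn$, choose $\lambda_i=k_i^2/2$ with $k_1=(\sqrt2-1)L$ and $k_2=(\sqrt5-2)L$, so that $\lambda_1>\lambda_2$. In \eqref{ex} use $\bE\nu^{1+q}\ge\frac12N^{1+q}$ for $\lambda_1$, and $\bE\nu^{1+q}\ge N^{2q-1}$ for $\lambda_2$. This gives
\[
F(\lambda_1,\theta_1)\ge\frac{k_1+L-C}{\kappa_1}+\theta_1(L-\ln2),\qquad
F(\lambda_2,\theta_2)\ge\frac{k_2+2L-C}{\kappa_2}-\theta_2L .
\]
Take $s=L/(2L-\ln2)$, so that $s(L-\ln2)=(1-s)L$ and $s\to\frac12$. For $\theta_1\ge\theta_2$, the terms in $\theta_1$ and $\theta_2$ make a nonnegative contribution to \eqref{tauin}. Hence
\[
L\tau_\inn\ge\frac{(1+\sqrt2)+(2+\sqrt5)}2-o(1).
\]
Since $\sqrt2+\sqrt5>\sqrt{13}$, we have $\tau_\inn>\tau_\lin$ for large $N$.
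\end{proof}

\begin{remark}[heuristic reason for the extra delay]
The slow paths in this example have $N$ children per vertex on their first half and $N^2$ on their second half. The second half is so rare that it occurs only because the first half offers exponentially many attempts. On the first half, the linear solution builds up an exponentially large population, and it uses this surplus to cross the second half faster. The nonlinear solution saturates at $1$ and has no surplus to use.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and S. Warzel. Resonant delocalization for random Schr\"odinger operators on tree graphs. \emph{J. Eur. Math. Soc.} 15 (2013), 1167--1222.

\bibitem{AMPP} E. \'Alvarez, M. Murillo-Arcila, R. Ponce and J. C. Pozo. Logarithmic Bramson correction for Fisher--KPP equations on homogeneous trees. arXiv:2609.33805, 2026.

\bibitem{BGGS} J. Berestycki, N. Gantert, D. Geldbach and Q. Shi. Biased branching random walks on Bienaym\'e--Galton--Watson trees. arXiv:2502.07363, 2025.

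\bibitem{Biggins} J. D. Biggins. The asymptotic shape of the branching random walk. \emph{Adv. Appl. Probab.} 10 (1978), 62--84.

\bibitem{BK} A. Bovier and I. Kurkova. Derrida's generalised random energy models 1: models with finitely many hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 439--480.

\bibitem{CGZ} F. Comets, N. Gantert and O. Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} 118 (2000), 65--114.

\bibitem{DGPZ} A. Dembo, N. Gantert, Y. Peres and O. Zeitouni. Large deviations for random walks on Galton--Watson trees: averaging and uncertainty. \emph{Probab. Theory Related Fields} 122 (2002), 241--288.

\bibitem{ES} L. C. Evans and P. E. Souganidis. A PDE approach to geometric optics for certain semilinear parabolic equations. \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

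\bibitem{FHT} W.-T. Fan, W. Hu and G. Terlov. Wave propagation for reaction-diffusion equations on infinite random trees. \emph{Comm. Math. Phys.} 384 (2021), 109--163. arXiv:1907.12962.

\bibitem{FZ} M. Fang and O. Zeitouni. Branching random walks in time inhomogeneous environments. \emph{Electron. J. Probab.} 17 (2012), no. 67.

\bibitem{Fisher} R. A. Fisher. The wave of advance of advantageous genes. \emph{Ann. Eugenics} 7 (1937), 355--369.

\bibitem{Freidlin} M. Freidlin. \emph{Functional Integration and Partial Differential Equations}. Princeton University Press, 1985.

\bibitem{GF} J. G\"artner and M. Freidlin. On the propagation of concentration waves in periodic and random media. \emph{Soviet Math. Dokl.} 20 (1979), 1282--1286.

\bibitem{HH} A. Hoffman and M. Holzer. Invasion fronts on graphs: the Fisher-KPP equation on homogeneous trees and Erd\H os--R\'enyi graphs. \emph{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019), 671--694.

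\bibitem{Hu} Y. Hu. Periodic Fisher-KPP equations on a regular tree. arXiv:2611.01842, 2026.

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22 (1976), 131--145.

\bibitem{KPP} A. Kolmogorov, I. Petrovskii and N. Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. Moscou S\'er. A} 1 (1937), 1--25.

\bibitem{Lyons90} R. Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem{Lyons97} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 217--221.

\bibitem{Mallein} B. Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. \emph{Stochastic Process. Appl.} 125 (2015), 3958--4019.

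\bibitem{PT} F. Punzo and A. Tesei. Extinction and propagation phenomena for semilinear parabolic equations on metric trees. arXiv:2505.10712, 2025.

\bibitem{Sion} M. Sion. On general minimax theorems. \emph{Pacific J. Math.} 8 (1958), 171--176.

\bibitem{Su} W. Su. Branching random walks and contact processes on Galton-Watson trees. \emph{Electron. J. Probab.} 19 (2014), no. 41.

\end{thebibliography}

\end{document}
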